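# A direct construction of non-standard isoperimetric triple partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Novaga, Paolini and Tortorelli proved that $\mathbb R^8$ has an isoperimetric partition with volumes $(1,\infty,\infty)$ which is not a lens and whose blow-down is a singular minimal cone. We give a short proof. We use a sub-calibration to renormalize the perimeter and minimize the resulting nonnegative energy on the whole space. The Wulff inequality bounds the cost of losing volume at infinity. No regularity theory and no rigidity theorem is needed, and the blow-down is identified as the Simons cone. One further computation extends the result to every dimension $n\ge 8$.

## 1. Introduction

A *partition* of $\mathbb R^n$ is a triple $\mathbf E=(E_1,E_2,E_3)$ of sets of locally finite perimeter which, up to null sets, are disjoint and cover $\mathbb R^n$. Its perimeter is the measure
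$$\operatorname{Per}(\mathbf E,\cdot)=\tfrac12\sum_{i=1}^3P(E_i,\cdot),\qquad P(A,S)=\mathcal H^{n-1}(S\cap\partial^*A).$$
A partition $\mathbf E$ with $|E_1|<\infty$ and $|E_2|=|E_3|=\infty$ is *isoperimetric* if
$$\operatorname{Per}(\mathbf E,T)\le \operatorname{Per}(\mathbf F,T)$$
whenever $T$ is compact, the partition $\mathbf F$ agrees with $\mathbf E$ outside $T$, and $|F_1|=|E_1|$. Such partitions are also called locally minimizing $(1,2)$-clusters.

The standard example is the *lens partition*. Up to a similarity, its first region is
$$L=B_1(e/2)\cap B_1(-e/2),\qquad |e|=1,$$
and the other two regions are separated by the hyperplane $e^\perp$.

### Previous results

Bronsard and Novack [BN] proved that the lens is the only example when $n\le7$. In every dimension it is the only example with planar growth at infinity.

Novaga, Paolini and Tortorelli [NPT] proved that in $\mathbb R^8$ there is another example, whose blow-down is some singular minimal cone. Bronsard, Neumayer, Novack and Skorobogatova [BNNS] proved this independently for $8\le n\le2700$, with computer assistance when $n>8$.

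Neumayer, Novack and Skorobogatova [NNS] then showed that the blow-down can be prescribed. It can be any area-minimizing cone that has an isolated singularity or is cylindrical, provided the cone satisfies a strict energy inequality. They also obtained decay rates and, for Lawson cones satisfying the inequality, infinitely many examples. The inequality is verified in [BNNS, NNS] for the Simons cones in all even dimensions $n\ge8$, for one Lawson cone in each odd dimension from $9$ to $2699$, and for one cylinder in $\mathbb R^9$.

All these proofs solve Dirichlet problems in larger and larger balls and split the solutions into concentrations. They then prove that the limits of the concentrations are again minimizing, and use the rigidity theorem of [BN] to recognize the limits that are flat at infinity. In addition, [NPT] analyses limits in half-spaces by boundary regularity theory, [BNNS] uses a confining potential and uniform density estimates, and [NNS] adds barriers from the Hardt–Simon foliation.

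### What is new

Fix integers $p,q\ge3$, let $n=p+q+2$, and put
$$K=\{z=(x,y)\in\mathbb R^{p+1}\times\mathbb R^{q+1}:\ q|x|^2<p|y|^2\},\qquad \mathbf K=(\emptyset,K,K^c).$$
For $p=q=3$, the boundary $\partial K$ is the Simons cone in $\mathbb R^8$.

**Theorem 1.** *There is an isoperimetric partition $\mathbf E$ of $\mathbb R^n$ with volumes $(1,\infty,\infty)$ such that $\mathbf E/r\to\mathbf K$ in $L^1_{\rm loc}$ as $r\to\infty$. In particular, $\mathbf E$ is not a lens partition, and its unique blow-down is the singular area-minimizing cone $\partial K$.*

The case $p=q=3$ contains the main theorem of [NPT]. Our main contribution is its proof, which is complete in Sections 2–4. We obtain $\mathbf E$ as a global minimizer of a single functional $J$. Local minimality and the blow-down are then immediate from the form of $J$. Volume that escapes to infinity is handled by one inequality, so we never construct or classify limits at infinity. The proof uses no result of [BN, NPT, BNNS, NNS]. It needs no volume-fixing variations, density estimates, monotonicity formula or regularity theorem.

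Section 5 is not needed for $\mathbb R^8$. There we prove, without numerical estimates, that the strict energy inequality holds for *every* non-flat area-minimizing cone. This gives Theorem 1 for all $p,q\ge3$, hence in every dimension $n\ge8$. The odd dimensions above $2700$ are not covered by the works above.

Several ingredients are borrowed. The vector field in Section 2 is the sub-calibration of De Philippis and Paolini [DP]. Its version for Lawson cones, and its use to write a perimeter deficit as a sum of nonnegative terms, appear in [DM]. Comparison with the energy of the lens is the guiding idea of [NPT, BNNS], and the competitor $B^4\times B^4$ comes from [NPT]. Viewing a droplet energy as an anisotropic perimeter goes back to Winterbottom [W].

### Tools

We write $\nu_A$ for the outer normal on the reduced boundary $\partial^*A$, and $C$ for constants depending only on $p,q$. From the basic theory of sets of finite perimeter [M] we use compactness, lower semicontinuity, the Gauss–Green formula, and the fact that $\nu_A=\pm\nu_{A'}$ at $\mathcal H^{n-1}$-almost every point of $\partial^*A\cap\partial^*A'$.

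We also use the **Wulff inequality** [M, Chapter 20]. If $W$ is a bounded open convex set containing $0$, and $G$ has finite volume and perimeter, then
$$\int_{\partial^*G}\ \sup_{w\in W}(w\cdot\nu_G)\,d\mathcal H^{n-1}\ \ge\ n|W|^{1/n}|G|^{(n-1)/n}.$$
Since $L$ lies in both balls $B_1(\pm e/2)$, we have $w\cdot\nu\le1-\frac12|e\cdot\nu|$ for $w\in L$ and $|\nu|=1$. Hence, for every unit vector $e$,
$$\int_{\partial^*G}\Big(1-\tfrac12|e\cdot\nu_G|\Big)\,d\mathcal H^{n-1}\ \ge\ \Lambda\,|G|^{(n-1)/n},\qquad \Lambda:=n|L|^{1/n}.\tag{1}$$

## 2. The renormalized energy

Put $U=q|x|^2$ and $V=p|y|^2$, and define on $\mathbb R^n\setminus\{0\}$
$$Z=\tfrac14\nabla(U^2-V^2)=(qUx,\,-pVy),\qquad X=Z/|Z|.$$
The field $X$ is smooth, $0$-homogeneous and of unit length, and it equals $\nu_K$ on $\partial K\setminus\{0\}$. By homogeneity, $\operatorname{div}X\in L^1_{\rm loc}(\mathbb R^n)$ and
$$|X(z)-X(a)|\le C|z-a|/|a|.\tag{2}$$
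We have
$$|Z|^2=qU^3+pV^3,\qquad \operatorname{div}Z=q(p+3)U-p(q+3)V,\qquad \tfrac12Z\cdot\nabla|Z|^2=3q^2U^4-3p^2V^4.$$
Substituting into $|Z|^3\operatorname{div}X=|Z|^2\operatorname{div}Z-\frac12Z\cdot\nabla|Z|^2$ gives
$$|Z|^3\operatorname{div}X=pq\,(U-V)\big[(q-3)U^3+(p-3)V^3+3(U-V)^2(U+V)\big].$$
So $\operatorname{div}X<0$ in $K$ and $\operatorname{div}X>0$ outside $\overline K$.

For a set $A$ of locally finite perimeter, define the measure
$$\mu_A=(1-X\cdot\nu_A)\,P(A,\cdot)+(1_A-1_K)\operatorname{div}X\,dz.$$
Both terms are nonnegative, and the second equals $1_{A\triangle K}|\operatorname{div}X|\,dz$. For a partition $\mathbf E$, define
$$\sigma_{\mathbf E}=\tfrac12\big(P(E_1,\cdot)+\mu_{E_2}+\mu_{E_1\cup E_2}\big),\qquad J(\mathbf E)=\sigma_{\mathbf E}(\mathbb R^n)\in[0,\infty].$$
Directly from the definition, for $t>0$,
$$J(\mathbf K)=0,\qquad J(t\mathbf E)=t^{n-1}J(\mathbf E),\qquad P(E_1)+\int_{E_2\triangle K}|\operatorname{div}X|\le2J(\mathbf E).\tag{3}$$

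For $\varphi\in C^1_c(\mathbb R^n)$, the Gauss–Green formula gives
$$\int_{\partial^*A}\varphi\,X\cdot\nu_A\,d\mathcal H^{n-1}=\int_A(\varphi\operatorname{div}X+X\cdot\nabla\varphi).$$
The singularity of $X$ is harmless here: cutting $\varphi$ off in $B_\delta$ produces errors of order $\delta^{n-1}+P(A,B_\delta)$, which tend to $0$ with $\delta$. Apply the formula to $A=E_2$ and $A=E_1\cup E_2$. Since $P(E_1\cup E_2,\cdot)=P(E_3,\cdot)$, we obtain
$$\int\varphi\,d\sigma_{\mathbf E}=\int\varphi\,d\operatorname{Per}(\mathbf E,\cdot)-\int\big(1_{E_2}+\tfrac12 1_{E_1}\big)X\cdot\nabla\varphi-\int_K\varphi\operatorname{div}X.\tag{4}$$

**Lemma 2.**

(a) *If $J(\mathbf E)<\infty$ and $\mathbf F$ agrees with $\mathbf E$ outside a compact set $T$, then*
$$J(\mathbf F)-J(\mathbf E)=\operatorname{Per}(\mathbf F,T)-\operatorname{Per}(\mathbf E,T).$$

(b) *If $\sup_kJ(\mathbf E^k)<\infty$, then a subsequence converges in $L^1_{\rm loc}$ to a partition $\mathbf E$. Along it, $\sigma_{\mathbf E}(B_R)\le\liminf_k\sigma_{\mathbf E^k}(B_R)$ for every $R$.*

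(c) *For every partition, $\sigma_{\mathbf E}\ge\big(1-\frac12|X\cdot\nu_{E_1}|\big)P(E_1,\cdot)$ as measures.*

*Proof.* (a) Take $\varphi=1$ near $T$ and subtract the identities (4) for $\mathbf F$ and $\mathbf E$. The volume integrals cancel. Outside $T$ we have $\sigma_{\mathbf F}=\sigma_{\mathbf E}$ and $\operatorname{Per}(\mathbf F,\cdot)=\operatorname{Per}(\mathbf E,\cdot)$, and the claim follows.

(b) By (4), the perimeters of $\mathbf E^k$ are uniformly bounded on each ball, so a subsequence converges. For $\varphi\ge0$, the first term on the right of (4) is lower semicontinuous under $L^1_{\rm loc}$ convergence, and the other two are continuous. Now take the supremum over $\varphi\in C_c^1(B_R)$ with $0\le\varphi\le1$.

(c) Since $1_{E_1}=1_{E_1\cup E_2}-1_{E_2}$, almost every point of $\partial^*E_1$ lies in $\partial^*E_2$ or in $\partial^*(E_1\cup E_2)$, with normal $\pm\nu_{E_1}$. Hence
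$$\mu_{E_2}+\mu_{E_1\cup E_2}\ge(1-|X\cdot\nu_{E_1}|)\,P(E_1,\cdot).$$
Add $P(E_1,\cdot)$ and divide by two. ∎

Since $J\ge0=J(\mathbf K)$, part (a) also recovers the classical fact that $\partial K$ is area-minimizing.

## 3. The cost of volume at infinity

Far from the origin, $X$ is almost constant on large balls. On such balls the integrand in Lemma 2(c) is almost the integrand in (1). This gives the key estimate.

**Lemma 3.** *If $|E_1|\le1$, $J(\mathbf E)<\infty$ and $R\ge1$, then*
$$\Lambda\,|E_1\setminus B_{3R}|\ \le\ \sigma_{\mathbf E}(\mathbb R^n\setminus B_R)+\frac{C\,(1+J(\mathbf E))}{\sqrt R}.$$

*Proof.* After changing $E_1$ by a null set, we may assume that it consists exactly of the points where it does not have density $0$. Let $\rho=\sqrt R$, let $|a|\ge2R$, and put $G=E_1\cap B_\rho(a)$. Inside $B_\rho(a)$, the reduced boundaries and normals of $G$ and $E_1$ agree. The rest of $\partial^*G$ lies in $E_1\cap\partial B_\rho(a)$.

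Since $|G|\le1$, we have $|G|\le|G|^{(n-1)/n}$. Apply (1) to $G$ with $e=X(a)$, and then use (2) and Lemma 2(c). This gives
$$\Lambda\,|E_1\cap B_\rho(a)|\le\sigma_{\mathbf E}(B_\rho(a))+\frac{C\rho}{R}\,P(E_1,B_\rho(a))+\mathcal H^{n-1}(E_1\cap\partial B_\rho(a)).$$

Integrate over $\{|a|\ge2R\}$ and divide by $|B_\rho|$. Because $\rho\le R$, all the balls $B_\rho(a)$ avoid $B_R$. Also, if $|z|\ge3R$, then every $a\in B_\rho(z)$ lies in the domain of integration. Fubini's theorem therefore yields
$$\Lambda\,|E_1\setminus B_{3R}|\le\sigma_{\mathbf E}(\mathbb R^n\setminus B_R)+\frac{C\rho}{R}P(E_1)+\frac n\rho|E_1|.$$
Finally, $P(E_1)\le2J(\mathbf E)$ by (3). ∎

## 4. Proof of Theorem 1

Let
$$m=\inf\{J(\mathbf E):\ \mathbf E\text{ is a partition with }|E_1|=1\}.$$
By scaling, and because $J\ge0$, every partition with $|E_1|<\infty$ satisfies
$$J(\mathbf E)\ge m\,|E_1|^{(n-1)/n}.\tag{5}$$

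**Step 1: $m<\Lambda$.** Let $F$ be a nonempty bounded open Lipschitz set with $\mathcal H^{n-1}(\partial F\cap\partial K)=0$. Compare the partition $(F,K\setminus F,K^c\setminus F)$ with $\mathbf K$, using Lemma 2(a) with $T=\overline F$. Together with (5), this gives
$$m\,|F|^{(n-1)/n}\le P(F)-\mathcal H^{n-1}(F\cap\partial K).\tag{6}$$

Suppose $p=q=3$, and take $F=\{|x|<1,\ |y|<1\}$. The unit ball of $\mathbb R^4$ has volume $\pi^2/2$ and perimeter $2\pi^2$, so
$$|F|=\frac{\pi^4}4,\qquad P(F)=2\pi^4,\qquad \mathcal H^7(F\cap\partial K)=(2\pi^2)^2\sqrt2\int_0^1t^6\,dt=\frac{4\sqrt2}{7}\pi^4.$$
Thus $m\le8\big(1-\frac{2\sqrt2}7\big)|F|^{1/8}$. Since $\sqrt2>7/5$,
$$(m/8)^8<(3/5)^8\,\frac{\pi^4}{4}<0.014\,\pi^3.$$
On the other hand, the unit ball of $\mathbb R^7$ has volume $16\pi^3/105$, so
$$(\Lambda/8)^8=|L|=\frac{32\pi^3}{105}\int_0^{\pi/3}\sin^8\theta\,d\theta=\Big(\frac\pi{36}-\frac{93\sqrt3}{2240}\Big)\pi^3>(0.087-0.072)\,\pi^3=0.015\,\pi^3.$$
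Hence $m<\Lambda$. For general $p,q\ge3$, use in (6) the set $F$ from Proposition 4 below.

**Step 2: the infimum is attained.** Take partitions $\mathbf E^k$ with $|E^k_1|=1$ and $J(\mathbf E^k)\to m$. By Lemma 2(b), we may assume $\mathbf E^k\to\mathbf E$ in $L^1_{\rm loc}$. Then $v:=|E_1|\le1$, and for each $R\ge1$,
$$|E_1^k\setminus B_{3R}|\to1-|E_1\cap B_{3R}|\ge1-v.$$
Write $J(\mathbf E^k)=\sigma_{\mathbf E^k}(B_R)+\sigma_{\mathbf E^k}(\mathbb R^n\setminus B_R)$. Apply Lemma 2(b) to the first term and Lemma 3 to the second:
$$m\ge\sigma_{\mathbf E}(B_R)+\Lambda(1-v)-\frac{C(1+m)}{\sqrt R}.$$
Let $R\to\infty$, and use (5) together with $v^{(n-1)/n}\ge v$:
$$m\ \ge\ J(\mathbf E)+\Lambda(1-v)\ \ge\ mv+\Lambda(1-v).$$
Since $m<\Lambda$, this forces $v=1$ and $J(\mathbf E)=m$.

**Step 3: the blow-down.** By (3),
$$\int_{(E_2/r)\triangle K}|\operatorname{div}X|\le2J(\mathbf E/r)=2m\,r^{1-n}.$$
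Hence, for all $R,\delta>0$,
$$\big|((E_2/r)\triangle K)\cap B_R\big|\le\big|B_R\cap\{|\operatorname{div}X|<\delta\}\big|+\frac{2m\,r^{1-n}}{\delta}.$$
Let $r\to\infty$ and then $\delta\to0$. Since $\operatorname{div}X\ne0$ almost everywhere, $E_2/r\to K$ in $L^1_{\rm loc}$. Also $|E_1/r|\to0$, so $\mathbf E/r\to\mathbf K$. By (4) and $J(\mathbf E/r)\to0$, the perimeter measures also converge weakly-$*$.

In particular, $|E_2|=|E_3|=\infty$. A lens partition blows down to a pair of half-spaces, so $\mathbf E$ is not a lens partition.

**Step 4: $\mathbf E$ is isoperimetric.** Suppose $\mathbf F$ agrees with $\mathbf E$ outside a compact set $T$ and $|F_1|=1$. By Lemma 2(a),
$$\operatorname{Per}(\mathbf F,T)-\operatorname{Per}(\mathbf E,T)=J(\mathbf F)-m\ge0.\qquad∎$$

The proof in $\mathbb R^8$ is now complete.

## 5. The strict inequality in every dimension

We show that a lens can always lower its energy by bending along a curved minimal hypersurface.

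**Proposition 4.** *Let $\Sigma\subset\mathbb R^n$ be a cone which is a smooth hypersurface near a point $z_0\in\Sigma$. Suppose that at $z_0$ its mean curvature vanishes and its second fundamental form does not. Then there is a bounded open Lipschitz set $F$ with $\mathcal H^{n-1}(\partial F\cap\Sigma)=0$ and*
$$P(F)-\mathcal H^{n-1}(F\cap\Sigma)<\Lambda\,|F|^{(n-1)/n}.$$

This applies to $\Sigma=\partial K$, which is not flat and has mean curvature $\operatorname{div}X=0$ away from the origin. It therefore completes Step 1 for all $p,q\ge3$.

*Proof.* Choose orthonormal coordinates $(\xi,t)\in\mathbb R^{n-1}\times\mathbb R$ centred at $z_0$ in which $\Sigma$ is locally the graph
$$t=u(\xi)=Q(\xi)+O(|\xi|^3).$$
By hypothesis, $Q$ is a nonzero harmonic quadratic form. Since $\Sigma$ is a cone, in the parallel coordinates centred at $z_0/\varepsilon$ it is the graph of $u_\varepsilon(\xi)=u(\varepsilon\xi)/\varepsilon$, within a ball of radius comparable to $1/\varepsilon$. We work in these coordinates. On bounded sets, $u_\varepsilon=\varepsilon Q+O(\varepsilon^2)$ in $C^1$.

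*The competitor.* Put
$$\Omega=\{|\xi|<\sqrt3/2\},\qquad c(\xi)=\sqrt{1-|\xi|^2},\qquad h=c-\tfrac12.$$
Then $\frac12<c\le1$ in $\Omega$ and $c=\frac12$ on $\partial\Omega$. Taking $e$ vertical, we have $L=\{\xi\in\Omega,\ |t|<h(\xi)\}$. Define
$$w_\varepsilon=\frac{u_\varepsilon}{4c^2},\qquad F_\varepsilon=\{(\xi,t):\ \xi\in\Omega,\ |t-w_\varepsilon(\xi)|<h(\xi)\}.$$
The set $F_\varepsilon$ is the image of $L$ under a smooth vertical shear, so it is Lipschitz and $|F_\varepsilon|=|L|$. For small $\varepsilon$ we have, in $\Omega$,
$$|u_\varepsilon-w_\varepsilon|=|u_\varepsilon|\,\frac{c+\frac12}{c^2}\,h\le4|u_\varepsilon|\,h<h.$$
Hence $F_\varepsilon\cap\Sigma$ is the graph of $u_\varepsilon$ over $\Omega$, and $\partial F_\varepsilon\cap\Sigma$ is its graph over $\partial\Omega$. With $\Phi(\eta)=\sqrt{1+|\eta|^2}$, it follows that
$$g(\varepsilon):=P(F_\varepsilon)-\mathcal H^{n-1}(F_\varepsilon\cap\Sigma)=\int_\Omega\big[\Phi(\nabla h+\nabla w_\varepsilon)+\Phi(\nabla h-\nabla w_\varepsilon)-\Phi(\nabla u_\varepsilon)\big]\,d\xi.$$

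*The expansion.* Since $\nabla h=-\xi/c$, we have $D^2\Phi(\nabla h)[\eta,\eta]=c\,(|\eta|^2-(\xi\cdot\eta)^2)$. Put $w=Q/(4c^2)$. Taylor's formula gives
$$g(\varepsilon)=P(L)-\mathcal H^{n-1}(\Omega)+\varepsilon^2I+O(\varepsilon^3),\qquad I=\int_\Omega\Big[c\big(|\nabla w|^2-(\xi\cdot\nabla w)^2\big)-\tfrac12|\nabla Q|^2\Big]d\xi.$$
On $\partial^*L$ we have $(\xi,t)\cdot\nu_L=1-\frac12|e\cdot\nu_L|$, and $\int_{\partial^*L}|e\cdot\nu_L|\,d\mathcal H^{n-1}=2\mathcal H^{n-1}(\Omega)$. By the divergence theorem, the constant term is therefore
$$P(L)-\mathcal H^{n-1}(\Omega)=n|L|=\Lambda|F_\varepsilon|^{(n-1)/n}.$$
It remains to show that $I<0$.

*The sign of $I$.* Using $\xi\cdot\nabla Q=2Q$, we find
$$\nabla w=\frac{\nabla Q}{4c^2}+\frac{Q\,\xi}{2c^4},\qquad \xi\cdot\nabla w=\frac{Q}{2c^4},\qquad c\big(|\nabla w|^2-(\xi\cdot\nabla w)^2\big)=\frac{|\nabla Q|^2}{16c^3}+\frac{Q^2}{4c^5}.$$
Since $\Delta Q=0$, the integrand of $I$ equals
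$$\operatorname{div}\Big[\Big(\frac1{16c^3}-\frac12\Big)Q\,\nabla Q\Big]-\frac{Q^2}{8c^5}.$$
The field in square brackets vanishes on $\partial\Omega$, where $c=\frac12$. Thus
$$I=-\frac18\int_\Omega\frac{Q^2}{c^5}\,d\xi<0,$$
and $F=F_\varepsilon$ has the required properties for small $\varepsilon$. ∎

**Remark.** Proposition 4 applies to every area-minimizing boundary $\Sigma$ that is a cone and not a hyperplane. Indeed, the singular set of $\Sigma$ has dimension at most $n-8$ [M, Chapter 28], so it cannot disconnect a hyperplane. If the regular part were totally geodesic, $\Sigma$ would therefore be a union of hyperplanes through $0$. Two distinct ones would produce a singular set of dimension $n-2$, which is impossible.

The constant $\Lambda$ is the one called $\Lambda_{\rm plane}$ in [BNNS, NNS]. So the hypothesis $\Lambda_\Sigma<\Lambda_{\rm plane}$ of [NNS, Theorem 1.3] holds for every singular area-minimizing cone. Combined with that theorem, Proposition 4 shows that every such cone which has an isolated singularity or is cylindrical is the blow-down of an isoperimetric partition with volumes $(1,\infty,\infty)$. This remark is not used in the proof of Theorem 1.
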